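\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Ds}{\mathcal D^{s,2}}
\newcommand{\gap}{\mathfrak g}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Fractional eigenvalues under arbitrary perturbations]{On the expansion of fractional Dirichlet eigenvalues\\ under arbitrary domain perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

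\begin{document}

\begin{abstract}
We prove a first-order expansion for possibly multiple Dirichlet eigenvalues of $(-\Delta)^s$, $0<s<1$, valid for any two bounded open sets of $\R^N$ whose torsion functions are close. The perturbation enters through a single signed measure. If $\delta$ is its total variation, the remainder is $O(\delta^{1+\theta})$, where $\theta>0$ depends only on $N$ and $s$. This contains, with a rate, the expansion of Felli, Roychowdhury and Siclari for holes that stay away from the boundary. The optimal exponent is $\theta=2s/(N+2s)$ for all open sets if $s<1/3$, and for all perturbations of $C^2$ sets if $N>2s$. In contrast, for $N\ge2$ the best exponent valid for all open sets tends to zero as $s\to1$.
\end{abstract}

\maketitle

\section{Introduction}

We study how the Dirichlet eigenvalues of the fractional Laplacian move, and how multiple ones split, when a bounded open set is replaced by a nearby one. Our goal is a first-order formula that requires no regularity or geometric condition on either set.

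For the classical Laplacian there are two main types of first-order formulas. For regular deformations, Hadamard's formula gives the variation as a boundary integral of the squared normal derivative. Its range of validity was investigated by Kozlov \cite{Koz} and by Kozlov and Thim \cite{KT}, who showed that it fails for Lipschitz domains. For the removal of a small hole, the relevant parameter is the capacity \cite{RT}, and Courtois \cite{Cou} expressed the variation through integrals of eigenfunctions against the equilibrium measure of the hole. Holes shrinking to a point, and the splitting that they cause, are studied in \cite{Flu,ALM}. The abstract theory of Bisterzo, Ognibene, Roychowdhury and Siclari \cite{BORS} covers both types of perturbation. There the leading term is obtained by solving an auxiliary minimization problem for each eigenfunction. For arbitrary nested sets, Bucur \cite{Buc} bounded the variation of the eigenvalues by that of the torsional rigidity.

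The fractional theory has developed along the same lines. Djitte, Fall and Weth \cite{DFW1,DFW2} proved Hadamard formulas for regular deformations of $C^{1,1}$ sets, and stability estimates near Lipschitz sets are given in \cite{ASSS}. Abatangelo, Felli and Noris \cite{AFN} expanded simple eigenvalues under the removal of sets of small fractional capacity. The work closest to ours is that of Felli, Roychowdhury and Siclari \cite{FRS}. Their main result, \cite[Theorem 2.2]{FRS}, is the fractional version of Courtois' formula for multiple eigenvalues. It holds for $N>2s$, along sequences of compact holes that stay at a fixed distance from the boundary and whose normalized equilibrium measures converge. Its remainder is negligible with respect to the capacity, but is not quantified.

We have two aims. The first is to remove all these restrictions, including the requirement that the perturbation be a hole. Theorem \ref{t:main} compares two arbitrary bounded open sets, neither of which need contain the other. It applies, for example, to holes reaching an irregular boundary, to moving slits, and to the creation of new components. The remainder has a power rate, and the constants depend on the sets only through the eigenvalue and its distance from the rest of the spectrum. The second aim is to find the best rate. Theorem \ref{t:sharp} determines it for all open sets when $s<1/3$, and for arbitrary perturbations of $C^2$ sets when $N>2s$. It also shows that this rate fails for irregular sets when $s$ is close to $1$.

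The main idea is to divide the eigenfunctions by the torsion function $w$, and to replace the equilibrium measure with a measure built from $1-(-\Delta)^sw$. Both devices come from the theory of relaxed Dirichlet problems, see Dal Maso and Garroni \cite{DG}. What is special to the fractional case is that quotients of solutions have boundary limits in every open set, as Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} proved for $s$-harmonic functions. We derive the quantitative form of this fact that we need by the method of De Silva and Savin \cite{DS}.

\section{Statement of the main results}

\subsection{The eigenvalue problem}
Let $N\ge1$ and $s\in(0,1)$. Throughout, $\Omega$ and $D$ are nonempty bounded open subsets of $\R^N$, functions are real valued, and $\|\cdot\|_p$ is the norm of $L^p(\R^N)$. Let $J(x)=C(N,s)|x|^{-N-2s}$ be the kernel of $(-\Delta)^s$. For $\phi,\psi\in H^s(\R^N)$ we set
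\[
\E(\phi,\psi)=\frac12\iint(\phi(x)-\phi(y))(\psi(x)-\psi(y))J(x-y)\,dx\,dy=\int|\xi|^{2s}\hat\phi\,\overline{\hat\psi}\,d\xi,
\]
and $\E(\phi)=\E(\phi,\phi)$. The closure $\Ds(\Omega)$ of $C_c^\infty(\Omega)$ in $H^s(\R^N)$ is a Hilbert space with scalar product $\E$. The eigenvalues of the problem
\[
u\in\Ds(\Omega),\qquad \E(u,\phi)=\lambda\int u\phi\,dx\quad\text{for all }\phi\in\Ds(\Omega)
\]
are denoted by $0<\lambda_1(\Omega)<\lambda_2(\Omega)\le\dots$. We fix an eigenvalue of multiplicity $m\geq1$,
\begin{equation}\label{e:lambda}
\lambda=\lambda_n(\Omega)=\dots=\lambda_{n+m-1}(\Omega),
\end{equation}
and endow its eigenspace $E$ with the scalar product of $L^2$. Its relative gap is
\[
\gap=\inf\big\{|1-\lambda/\lambda_k(\Omega)|:\lambda_k(\Omega)\ne\lambda\big\}\in(0,1).
\]

\subsection{Torsion functions and perturbation measures}
The \emph{torsion function} $w_\Omega\in\Ds(\Omega)$ is the weak solution of $(-\Delta)^sw_\Omega=1$ in $\Omega$, and $T(\Omega)=\int w_\Omega\,dx$ is the torsional rigidity. The distribution
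\[
\mu_\Omega=1-(-\Delta)^sw_\Omega
\]
is a nonnegative Radon measure supported in $\R^N\setminus\Omega$, see Lemma \ref{l:measure}.

\begin{definition}
The \emph{perturbation measure} of the pair $(\Omega,D)$ and its \emph{size} are
\[
\sigma=\sigma_{\Omega,D}=w_\Omega\,\mu_D-w_D\,\mu_\Omega,\qquad \delta=\delta(\Omega,D)=|\sigma|(\R^N).
\]
\end{definition}

The positive part of $\sigma$ is carried by the removed set $\Omega\setminus D$, and the negative part by the added set $D\setminus\Omega$. We shall see in Section \ref{s:res} that
\begin{equation}\label{e:delta}
\delta=\E(w_\Omega-w_D),\qquad \sigma(\R^N)=T(\Omega)-T(D).
\end{equation}
In particular $\delta=|T(\Omega)-T(D)|$ for nested sets. Moreover, $\delta(\Omega,D_j)\to0$ if and only if $w_{D_j}\to w_\Omega$ in $L^1$. For sets in a fixed ball this is equivalent to the norm convergence of the resolvents, see Remark \ref{r:gamma}.

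Write $\mathcal N\phi(x)=\int_\Omega J(x-y)\phi(y)\,dy$. To each $u\in E$ we associate the quotient
\begin{equation}\label{e:f}
f_u=\frac u{w_\Omega}\quad\text{in }\Omega,\qquad f_u=\frac{\mathcal Nu}{1+\mathcal Nw_\Omega}\quad\text{in }\R^N\setminus\overline\Omega.
\end{equation}
By Proposition \ref{p:holder}, $f_u$ has a unique continuous extension to $\R^N$, whatever $\partial\Omega$ is. It vanishes at infinity and does not depend on $D$. For a finite signed measure $\sigma$, we denote by $\beta_1(\sigma)\le\dots\le\beta_m(\sigma)$ the eigenvalues of the bilinear form
\[
E\times E\ni(u,v)\longmapsto\int_{\R^N}f_uf_v\,d\sigma .
\]

\subsection{Main results}
We set
\[
\theta_*=\frac{2s}{N+2s}.
\]

\begin{theorem}\label{t:main}
Let $N\ge1$ and $s\in(0,1)$. There exist $\theta,c,C>0$, depending only on $N$ and $s$, with the following property. Let $\Omega,D\subset\R^N$ be bounded open sets, let $\lambda$ be as in \eqref{e:lambda}, and let $\e=\lambda^{1+\frac N{2s}}\,\delta(\Omega,D)$. If $\e^{\theta_*}\le c\,\gap$, then
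\begin{equation}\label{e:main}
\big|\lambda_{n+i-1}(D)-\lambda-\beta_i(\sigma_{\Omega,D})\big|\le C\,\frac\lambda\gap\,\e^{1+\theta}\qquad\text{for } i=1,\dots,m.
\end{equation}
\end{theorem}

The number $\e$ is the scale invariant version of $\delta$. The second result concerns the exponent.

\begin{theorem}\label{t:sharp}
\begin{enumerate}[\rm(i)]
\item If $s<1/3$, then Theorem \ref{t:main} holds with $\theta=\theta_*$.
\item If $N>2s$ and $\Omega$ is of class $C^2$, then Theorem \ref{t:main} holds with $\theta=\theta_*$, with $C$ depending also on $\Omega$ and $\lambda$. No regularity of $D$ is required.
\item The exponent $\theta_*$ cannot be improved for any $N$, $s$ and $\Omega$. More precisely, if $x_0\notin\overline\Omega$ and $D=\Omega\cup B_\rho(x_0)$, then $\delta\asymp\rho^{N+2s}$ as $\rho\to0$, and there is $c'>0$ such that, for small $\rho$,
\[
\lambda_1(D)-\lambda_1(\Omega)-\beta_1(\sigma_{\Omega,D})\le-c'\,\delta^{1+\theta_*}.
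\]
\item If $N\ge2$ and $s>1/2$, then the set $\Omega=B_1\setminus\{x_1=0\}$ has an eigenvalue for which \eqref{e:main} fails, whatever the constants, for every $\theta>\frac{4(1-s)}{2s-1}$.
\end{enumerate}
\end{theorem}

By (iv), statement (i) does not extend to all $s\in(0,1)$. We do not determine the best exponent for irregular sets when $s\ge1/3$, nor for smooth sets when $N\le2s$.

We now return to holes. For a compact set $K\subset\Omega$, let $v_K$ minimize $\E$ among the functions of $\Ds(\Omega)$ equal to $1$ quasi-everywhere on $K$. Then $0\le v_K\le1$, and the capacity is $\Capa_\Omega^s(K)=\E(v_K)$. The equilibrium measure $\nu_K$ is defined by $\E(v_K,\phi)=\int\phi\,d\nu_K$ for $\phi\in\Ds(\Omega)$. It is nonnegative, is supported in $K$, and has mass $\Capa_\Omega^s(K)$.

\begin{corollary}\label{c:holes}
Let $\Omega_0\Subset\Omega$ and $\theta'=\min\{\theta,\theta_*/2\}$. For a compact set $K\subset\Omega_0$, let $b_1(K)\le\dots\le b_m(K)$ be the eigenvalues of the form $\int uv\,d\nu_K$ on $E$. Then, uniformly in $K$,
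\[
\lambda_{n+i-1}(\Omega\setminus K)=\lambda+b_i(K)+O\big(\Capa_\Omega^s(K)^{1+\theta'}\big)\qquad\text{as }\Capa_\Omega^s(K)\to0 .
\]
\end{corollary}

Along a sequence of holes whose normalized equilibrium measures converge, this gives \cite[Theorem 2.2]{FRS}. The corresponding statement for general sequences is the following.

\begin{corollary}\label{c:seq}
Let $w_{D_j}\to w_\Omega$ in $L^1(\R^N)$, with $\delta_j=\delta(\Omega,D_j)>0$. Along a subsequence, $\sigma_{\Omega,D_j}/\delta_j$ converges weakly-$*$ in the dual of $C_0(\R^N)$ to some $\tilde\sigma$. Along any such subsequence,
\[
\lambda_{n+i-1}(D_j)=\lambda+\beta_i(\tilde\sigma)\,\delta_j+o(\delta_j).
\]
Assume in addition that $\Omega\triangle D_j\subset B_{\rho_j}(x_0)$ with $\rho_j\to0$ and $x_0\in\R^N$. Let $b=\sum_{k=1}^m f_{u_k}(x_0)^2$, where $\{u_k\}$ is an orthonormal basis of $E$.
\begin{enumerate}[\rm(i)]
\item If $D_j\subset\Omega$ for all $j$, then $\lambda_{n+m-1}(D_j)=\lambda+b\,\delta_j+o(\delta_j)$.
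\item If $D_j\supset\Omega$ for all $j$, then $\lambda_n(D_j)=\lambda-b\,\delta_j+o(\delta_j)$.
\end{enumerate}
In both cases the other $m-1$ branches are $\lambda+o(\delta_j)$. Moreover, $b>0$ for all $x_0$ in an open dense subset of $\R^N$.
\end{corollary}

Thus the detachment of a single simple branch, proved for interior points in \cite[Theorem 2.5]{FRS}, occurs at every point where $b>0$, even if it lies on an irregular part of $\partial\Omega$. This is a nonlocal effect. For $s=1$, removing $[-\rho,\rho]$ from $(-1,0)\cup(0,1)$ moves both branches of the first eigenvalue by an amount comparable to the loss of torsional rigidity.

The proofs are arranged as follows. Section \ref{s:res} estimates the difference of the resolvents of $\Omega$ and $D$ in terms of $\delta$. Section \ref{s:ext} proves the regularity of $f_u$ through the Caffarelli--Silvestre extension. Section \ref{s:approx} contains the central step, in which the quadratic form of the resolvent difference is compared with $\int f_u^2\,d\sigma$ by means of a commutator identity. The expansions are deduced in Section \ref{s:exp}, and the examples of Theorem \ref{t:sharp} are treated in Section \ref{s:sharp}.

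\section{The difference of two resolvents}\label{s:res}

Functions in $H^s$ are identified with their quasi-continuous representatives. We use two standard facts, see \cite[Chapter 2 and Section 4.4]{FOT}. First, $\Ds(\Omega)$ consists of the functions of $H^s(\R^N)$ that vanish quasi-everywhere (q.e.) outside $\Omega$. Second, a nonnegative distribution in $H^{-s}_{\rm loc}$ is a Radon measure which does not charge sets of zero capacity, and it acts by integration on compactly supported functions of $H^s$. We also recall that $\E(|\phi|)\le\E(\phi)$ and $\E(\phi,\phi^+)\ge\E(\phi^+)$. Splitting the Fourier integral at $|\xi|=1/r$ gives Nash's inequality
\begin{equation}\label{e:nash}
\|\phi\|_2^2\le Cr^{-N}\|\phi\|_1^2+r^{2s}\E(\phi)\qquad\text{for all }r>0 .
\end{equation}
Unless otherwise stated, constants depend only on $N$ and $s$.

For $g\in L^2_{\rm loc}(\R^N)$, let $G_\Omega g\in\Ds(\Omega)$ be the weak solution of $(-\Delta)^sG_\Omega g=g$ in $\Omega$. On $L^2(\R^N)$ the operator $G_\Omega$ is compact, self-adjoint and nonnegative, and its nonzero eigenvalues are $1/\lambda_k(\Omega)$. The eigenfunctions and $w_\Omega=G_\Omega1$ are bounded and smooth in $\Omega$, and $w_\Omega>0$ in $\Omega$. Since the Dirichlet heat kernel is dominated by that of $\R^N$,
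\begin{equation}\label{e:Linfty}
\|u\|_\infty\le M\lambda^{\frac N{4s}}\|u\|_2\qquad\text{for }u\in E,\qquad M=M(N,s).
\end{equation}

\begin{lemma}\label{l:measure}
For $g\in L^\infty(\R^N)$, the distribution $\mu_\Omega^g=g-(-\Delta)^sG_\Omega g$ is a Radon measure supported in $\R^N\setminus\Omega$. We have $|G_\Omega g|\le\|g\|_\infty w_\Omega$, $|\mu_\Omega^g|\le\|g\|_\infty\mu_\Omega$, and
\begin{equation}\label{e:mu}
\int\phi\,d\mu_\Omega^g=\int g\phi\,dx-\E(G_\Omega g,\phi)
\end{equation}
for every compactly supported $\phi\in H^s(\R^N)$. Moreover, $\E(w_\Omega,\phi)\le\int\phi\,dx$ for every nonnegative $\phi\in H^s(\R^N)$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in H^s(\R^N)$, and let $\phi_0$ be its $\E$-orthogonal projection onto $\Ds(\Omega)$. The function $\psi=(\phi_0-\phi)^+$ belongs to $\Ds(\Omega)$, so $\E(\psi)\le\E(\phi_0-\phi,\psi)=0$. Hence $\phi_0\le\phi$. If $g\ge0$, it follows that
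\[
\E(G_\Omega g,\phi)=\int g\phi_0\,dx\le\int g\phi\,dx ,
\]
so $\mu_\Omega^g\ge0$. Testing the equation with $(G_\Omega g)^-$ also gives $G_\Omega g\ge0$. For general $g$, apply these facts to $\|g\|_\infty\pm g$.
\end{proof}

From now on we write
\[
R=G_\Omega-G_D,\qquad \ell=\delta^{\frac1{N+2s}},\qquad\text{so that }\ell^{2s}=\delta^{\theta_*}.
\]

\begin{lemma}\label{l:R}
The identities \eqref{e:delta} hold. If $\|g\|_\infty\le1$, then
\begin{equation}\label{e:R}
\|Rg\|_1\le\delta,\qquad\E(Rg)\le\delta,\qquad\|Rg\|_2\le C\ell^s\delta^{1/2}.
\end{equation}
The norm of $R$ on $L^2(\R^N)$ satisfies $\|R\|\le C\ell^{2s}$.
\end{lemma}

\begin{proof}
For $g,h\in L^\infty$ and compactly supported $\phi\in H^s$, \eqref{e:mu} gives
\begin{align}
\int h\,Rg\,dx&=\int G_\Omega g\,d\mu_D^h-\int G_Dh\,d\mu_\Omega^g,\label{e:green}\\
\E(Rg,\phi)&=\int\phi\,d(\mu_D^g-\mu_\Omega^g).\label{e:eqR}
\end{align}
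Since $G_\Omega g=0$ $\mu_\Omega$-a.e.\ and $G_Dg=0$ $\mu_D$-a.e., the choice $\phi=Rg$ yields
\[
\E(Rg)=\int G_\Omega g\,d\mu_D^g+\int G_Dg\,d\mu_\Omega^g .
\]
Taking $g=h=1$ proves \eqref{e:delta}. The bounds of Lemma \ref{l:measure} then give the first two inequalities in \eqref{e:R}. In particular $R=0$ if $\delta=0$, so we may assume $\delta>0$, here and in the sequel. The third inequality follows from \eqref{e:nash} with $r=\ell$.

Now let $\|g\|_2=1$, and write $g=g_1+g_2$ with $\hat g_1=\hat g\,1_{\{|\xi|\le1/\ell\}}$. Then $\|g_1\|_\infty\le C\ell^{-N/2}$, so $\|Rg_1\|_2\le C\ell^{2s}$ by \eqref{e:R}. By Plancherel's theorem,
\[
\E(G_\Omega g_2)=\int g_2\,G_\Omega g_2\,dx\le\ell^s\,\E(G_\Omega g_2)^{1/2}.
\]
Thus $0\le\int g_2G_\Omega g_2\le\ell^{2s}$, and the same holds for $D$. Therefore
\[
\Big|\int g\,Rg\,dx\Big|=\Big|\int(g+g_2)Rg_1\,dx+\int g_2\,Rg_2\,dx\Big|\le C\ell^{2s}.\qedhere
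\]
\end{proof}

\begin{remark}\label{r:gamma}
By \eqref{e:R}, $\|w_\Omega-w_D\|_1\le\delta$. Conversely, let $w_{D_j}\to w_\Omega$ in $L^1$. Then $\E(w_{D_j})=T(D_j)\to T(\Omega)=\E(w_\Omega)$. By \eqref{e:nash} the sequence is bounded in $H^s$, so it converges weakly to $w_\Omega$. Hence $\delta(\Omega,D_j)=\E(w_\Omega-w_{D_j})\to0$. If all the sets lie in a ball $B$, then $\|w_\Omega-w_D\|_1\le|B|\,\|R\|$, so these conditions are also equivalent to $\|G_\Omega-G_{D_j}\|\to0$.
\end{remark}

\section{Regularity of the quotients by extension}\label{s:ext}

In this section and the next we assume $\lambda=1$, fix $u\in E$ with $\|u\|_2=1$, and write $w=w_\Omega$. Since $u=G_\Omega u$, Lemma \ref{l:measure} and \eqref{e:Linfty} give $|u|\le Mw$.

Let $P^s_t(x)=p_{N,s}\,t^{2s}(|x|^2+t^2)^{-(N+2s)/2}$ be the Poisson kernel, normalized to have unit mass, and let $\kappa_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$. On $\R^{N+1}_+=\{X=(x,t):t>0\}$ we define
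\[
U=P_t^s*u,\qquad W=P_t^s*w+\frac{\kappa_s}{2s}\,t^{2s},\qquad q(V,\Phi)=\int t^{1-2s}\,\nabla V\cdot\nabla\Phi\,dX .
\]
Then $|U|\le MW$. By a \emph{test function} we mean a function $\Phi\in H^1(\R^{N+1}_+;t^{1-2s})$ with bounded support. Its trace on $\{t=0\}$ belongs to $H^s(\R^N)$ and is denoted by $\phi$. By the extension theorem \cite{CS}, $q(P^s_t*\psi,\Phi)=\kappa_s\E(\psi,\phi)$ for $\psi\in H^s(\R^N)$. Since $q(t^{2s},\Phi)=-2s\int\phi\,dx$, we obtain
\begin{equation}\label{e:UW}
q(W,\Phi)=-\kappa_s\int\phi\,d\mu_\Omega,\qquad q(U,\Phi)=\kappa_s\int u\phi\,dx-\kappa_s\int\phi\,d\mu_\Omega^u .
\end{equation}

\begin{lemma}\label{l:W}
We have $0\le t\,\partial_tW\le2sW$. Moreover, $q(t^{2s}W,\Phi)\le-2s\int w\phi\,dx$ for every test function $\Phi\ge0$.
\end{lemma}

\begin{proof}
The upper bound on $\partial_tW$ holds because $t^{-2s}P_t^s$ decreases in $t$. Convolution with $P_t^s$ has symbol $\psi_s(t|\xi|)$, where $\psi_s(r)=2^{1-s}\Gamma(s)^{-1}r^sK_s(r)$ and $K_s$ is the modified Bessel function. The relation $(r^sK_s)'=-r^sK_{1-s}$ gives $-r^{1-2s}\psi_s'=\kappa_s\psi_{1-s}$. Hence, by Lemma \ref{l:measure},
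\[
t^{1-2s}\partial_tW(x,t)=\kappa_s\big(1-\E(w,P_t^{1-s}(x-\cdot))\big)\ge0 .
\]
For the last claim we may assume by density that $\Phi$ is smooth. Then $t^{2s}\Phi$ is a test function with zero trace, so $q(W,t^{2s}\Phi)=0$. Subtracting this from $q(t^{2s}W,\Phi)$, we find
\[
q(t^{2s}W,\Phi)=2s\int(W\partial_t\Phi-\Phi\,\partial_tW)\,dX=-2s\int w\phi\,dx-4s\int\Phi\,\partial_tW\,dX.\qedhere
\]
\end{proof}

For $x_0\in\R^N$, let $Q_r=Q_r(x_0)=B_r(x_0)\times(0,r)$ and $W_r=W(x_0,r)$. The interior Harnack inequality for $\operatorname{div}(t^{1-2s}\nabla\,\cdot\,)$ is invariant under dilations and horizontal translations. Together with Lemma \ref{l:W}, it gives, for $\eta\in(0,1)$ and $\rho\le r$,
\begin{equation}\label{e:W}
W\le C_0W_r\ \text{ in }Q_r,\qquad W\ge c_\eta W_r\ \text{ in }Q_r\cap\{t\ge\eta r\},\qquad W_\rho\ge(\rho/r)^{2s}W_r .
\end{equation}

Let $\mathcal X_r$ be the space of test functions that vanish outside $Q_r$ and have trace in $\Ds(\Omega)$. It is a Hilbert space with scalar product $q$. We call $V\in H^1(Q_r;t^{1-2s})$ a \emph{solution in $Q_r$} if its trace vanishes q.e.\ on $B_r(x_0)\setminus\Omega$ and $q(V,\Phi)=0$ for all $\Phi\in\mathcal X_r$. By \eqref{e:UW}, $W$ is a solution in every cylinder.

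Let $V$ be a solution and $0\le\Phi\in C_c^\infty(B_r(x_0)\times[0,r))$. Testing with $\Phi\min\{jV^\pm,1\}\in\mathcal X_r$ and letting $j\to\infty$ gives $q(V^\pm,\Phi)\le0$. So the even reflections of $V^\pm$ are subsolutions for the $A_2$ weight $|t|^{1-2s}$, and the local boundedness estimate of \cite[Section 2.3]{FKS} yields
\begin{equation}\label{e:locbd}
\sup_{Q_{r/2}}\,(V^\pm)^2\le Cr^{-(N+2-2s)}\int_{Q_r}t^{1-2s}(V^\pm)^2\,dX .
\end{equation}
The next lemma is the argument of De Silva and Savin \cite{DS}, written for our weight.

\begin{lemma}\label{l:pos}
There exist $A>1$ and $\eta\in(0,1/4)$ such that, if a solution $V$ in $Q_r(x_0)$ satisfies $V\ge-1$ in $Q_r$ and $V\ge A$ in $Q_r\cap\{t\ge\eta r\}$, then $V(x_0,t)>0$ for $0<t<r$.
\end{lemma}

\begin{proof}
Let $x\in B_{r/2}(x_0)$ and $\eta r/2\le t\le\eta r$. The Harnack inequality at scale $\eta r$ gives $V(x,t)+1\ge c_0(V(x,\eta r)+1)$, with $c_0\in(0,1)$ independent of $\eta$. Choosing $A=2/c_0$, we get $V\ge1$ in $Q_{r/2}\cap\{t\ge\eta r/2\}$. On the other hand, $V^-\le1$ is supported in $\{t<\eta r\}$. By \eqref{e:locbd}, $V^-\le C\eta^{1-s}\le1/A$ in $Q_{r/2}$ if $\eta$ is small. Hence $AV$ satisfies the hypotheses in $Q_{r/2}$. By iteration, $V>0$ in $Q_{2^{-k}r}\cap\{t\ge2^{-k}\eta r\}$ for every $k\ge0$.
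\end{proof}

\begin{lemma}\label{l:osc}
There exists $\gamma_0=\gamma_0(N,s)\in(0,1)$ such that every solution $V$ in $Q_r$ with $V/W$ bounded satisfies
\[
\osc_{Q_\rho}\frac VW\le C\Big(\frac\rho r\Big)^{\gamma_0}\osc_{Q_r}\frac VW\qquad\text{for }0<\rho\le r.
\]
If $s<1/2$, one can take $\gamma_0=1-2s$.
\end{lemma}

\begin{proof}
The statement does not involve $\lambda$, so after translating and dilating $\Omega$ we may work in $Q_1(0)$. Subtracting a multiple of $W$ and normalizing, we may assume that $V/W$ has infimum $0$ and supremum $1$ in $Q_1$.

\emph{Step 1: existence of $\gamma_0$.} Replacing $V$ by $W-V$ if necessary, we have $V(0,1/2)\ge W(0,1/2)/2$. By the Harnack inequality, $V\ge cW_1$ in $Q_{1/2}\cap\{t\ge\eta/4\}$. If $L=L(N,s)$ is large, Lemma \ref{l:pos} applies to $(LV-W)/(C_0W_1)$ in $Q_{1/4}(x)$ for each $|x|<1/4$. So $V\ge W/L$ in $Q_{1/4}$, and the oscillation has decreased by the factor $1-1/L$. Iteration gives the claim.

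\emph{Step 2: a two-phase inequality.} Let $s<1/2$ and $d\pi=t^{1-2s}e^{-|X|^2/2}\,dX$. Write $\Lambda(Y)=\int|\nabla Y|^2d\pi/\int Y^2d\pi$. If $Y_\pm\in H^1(\pi)$ are nonzero and locally Lipschitz in $\R^{N+1}_+$, and $Y_+Y_-=0$, then
\begin{equation}\label{e:BKP}
\Lambda(Y_+)+\Lambda(Y_-)\ge2 .
\end{equation}
For the Gaussian measure $e^{-|X|^2/2}dX$ on $\R^{N+1}$, this is the inequality of Beckner, Kenig and Pipher combined with Ehrhard's symmetrization, see \cite[Section 12.2]{CaSa} and \cite[Section 3]{BJ}. We transfer it to $\pi$ as in Beck and Jerison \cite{BJ}. The function $t^{1-2s}1_{\{t>0\}}$ is log-concave. By Caffarelli's contraction theorem \cite{Caf}, the increasing map $S:\R\to(0,\infty)$ that carries $e^{-t^2/2}dt$ to a multiple of $t^{1-2s}e^{-t^2/2}dt$ is therefore $1$-Lipschitz. The Gaussian inequality for the functions $Y_\pm(x,S(t))$ gives \eqref{e:BKP}.

\emph{Step 3: the exponent $1-2s$.} We use a Gaussian variant of the monotonicity argument of Alt, Caffarelli and Friedman \cite{ACF}. Fix $\rho\le1/2$ and $\chi\in C_c^\infty(B_1\times[0,1))$ with $\chi=1$ in $Q_{1/2}$. For $k\in[0,1]$ and $0<r\le1$, set
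\[
H=\frac{V-kW}{W_1},\qquad Y_\pm=\chi H^\pm,\qquad I_\pm(r)=\int Y_\pm(rX)^2\,d\pi .
\]
Then $|H|\le C_0$. Since $I_-=0$ for $k=0$ and $I_+=0$ for $k=1$, we can choose $k$ so that $I_+(\rho)=I_-(\rho)$. We claim that this common value is at most $C\rho^2$. We may assume that it is positive.

Let $e_r=e^{-|X|^2/(2r^2)}$. Testing the equation for $H$ with $\chi^2H^\pm e_r$ gives
\[
q(Y_\pm,Y_\pm e_r)=\int t^{1-2s}(H^\pm)^2\,\nabla\chi\cdot\nabla(\chi e_r)\,dX=O\big(r^{-2}e^{-1/(8r^2)}\big).
\]
Let $\Lambda_\pm(r)=\Lambda(Y_\pm(r\,\cdot))$. Since $\nabla e_r=-r^{-2}Xe_r$, we have
\begin{align*}
rI_\pm'(r)&=2r^{-(N+2-2s)}\int t^{1-2s}e_r\,Y_\pm\,X\cdot\nabla Y_\pm\,dX\\
&=2\Lambda_\pm(r)I_\pm(r)-2r^{2s-N}q(Y_\pm,Y_\pm e_r)\ge2\Lambda_\pm(r)I_\pm(r)-C_1r^5 .
\end{align*}
Thus $\tilde I_\pm=I_\pm+C_1r^5$ satisfies $r\tilde I_\pm'\ge2\min\{\Lambda_\pm,2\}\tilde I_\pm$. By \eqref{e:BKP}, the product $r^{-4}\tilde I_+\tilde I_-$ is nondecreasing on $(0,1]$. It is bounded at $r=1$, and the claim follows.

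By the claim, \eqref{e:locbd} and \eqref{e:W},
\[
|V-kW|\le C_2\rho W_1\le C_2\rho^{1-2s}W_\rho\qquad\text{in }Q_{\rho/2}.
\]
If $L=L(N,s)$ is large, Lemma \ref{l:pos} applies in $Q_{\rho/4}(x)$, for each $|x|<\rho/4$, to the two solutions
\[
\frac{LW}{W_\rho}\pm\frac{V-kW}{C_2\rho^{1-2s}W_\rho}.
\]
We conclude that $|V/W-k|\le LC_2\rho^{1-2s}$ in $Q_{\rho/4}$.
\end{proof}

\begin{proposition}\label{p:holder}
Let $0<\gamma<\min\{\gamma_0,2s\}$. The function \eqref{e:f} has a unique continuous extension to $\R^N$. It satisfies $\|f_u\|_\infty\le M$, $\|f_u\|_{C^\gamma(\R^N)}\le C(N,s,\gamma)$, and
\begin{equation}\label{e:RN}
u=f_u\,w\quad\text{q.e.},\qquad\mu_\Omega^u=f_u\,\mu_\Omega .
\end{equation}
\end{proposition}

\begin{proof}
Fix $x_0$ and $r\le1$. Let $Y\in\mathcal X_r$ solve $q(Y,\Phi)=\kappa_s\int u\phi\,dx$ for all $\Phi\in\mathcal X_r$. By \eqref{e:UW}, $U-Y$ is a solution in $Q_r$. The function $\Psi=\frac{\kappa_sM}{2s}(r^{2s}-t^{2s})W$ is nonnegative in $Q_r$, and by Lemma \ref{l:W}
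\[
q(\Psi,\Phi)\ge\kappa_sM\int w\phi\,dx\ge|q(Y,\Phi)|\qquad\text{for }0\le\Phi\in\mathcal X_r .
\]
Testing with $(\pm Y-\Psi)^+1_{Q_r}$ gives $|Y|\le\Psi\le Cr^{2s}W$ in $Q_r$. By Lemma \ref{l:osc}, the function $\omega(r)=\osc_{Q_r}U/W$ satisfies
\[
\omega(\rho)\le C(\rho/r)^{\gamma_0}\omega(r)+Cr^{2s}\qquad\text{for }0<\rho\le r\le1,
\]
and $\omega\le2M$. We fix the ratio $\rho/r$ so that $C(\rho/r)^{\gamma_0}\le\frac12(\rho/r)^\gamma$ and iterate, obtaining $\omega(r)\le C_3r^\gamma$. Hence $f(x)=\lim_{t\to0}(U/W)(x,t)$ exists for every $x$ and satisfies the stated bounds. In $\Omega$ we have $f=u/w$, so $u=fw$ q.e.

Now let $k=f(x_0)$ and $H=2C_3r^\gamma W\pm(kW-U)$. Then $H\ge C_3r^\gamma W$ in $Q_r$, so the trace of $H$ is positive in $\Omega\cap B_r(x_0)$. Let $0\le\Phi\in C_c^\infty(B_r(x_0)\times[0,r))$. We use \eqref{e:UW} with the test function $\Phi\min\{jH,1\}\in\mathcal X_r$, discard the nonnegative term containing $|\nabla H|^2$, and let $j\to\infty$. This gives
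\[
q(H,\Phi)\le\mp\kappa_s\int u\phi\,dx .
\]
Comparing with \eqref{e:UW} for $\Phi$ itself, we find $2C_3r^\gamma\mu_\Omega\pm(k\mu_\Omega-\mu_\Omega^u)\ge0$ in $B_r(x_0)$. Therefore $|\mu_\Omega^u-f\mu_\Omega|\le3C_3r^\gamma\mu_\Omega$ in every ball of radius $r$, hence in $\R^N$. Letting $r\to0$ gives $\mu_\Omega^u=f\mu_\Omega$.

Outside $\overline\Omega$ we have $\mu_\Omega=(1+\mathcal Nw)\,dx$ and $\mu_\Omega^u=\mathcal Nu\,dx$. So $f$ agrees with \eqref{e:f} on the dense set $\R^N\setminus\partial\Omega$.
\end{proof}

For the optimal remainder we need a H\"older exponent larger than $s$. Proposition \ref{p:holder} provides one when $s<1/3$. The next lemma does so for smooth sets.

\begin{lemma}\label{l:smooth}
If $\Omega$ is of class $C^2$, then $f_u\in C^\gamma(\R^N)$ for every $\gamma\in(s,\min\{1,2s\})$ with $\gamma+s\ne1$.
\end{lemma}

\begin{proof}
Here constants may depend on $\Omega$ and $\gamma$. By \cite[Proposition 1.1]{RS}, $u\in C^s(\R^N)$. By \cite[Theorem 1.4]{AR}, if $g\in C^{\gamma-s}(\overline\Omega)$, then $G_\Omega g/d^s\in C^\gamma(\overline\Omega)$, where $d$ is a regularized distance to $\partial\Omega$. We apply this to $g=u$ and $g=1$. Since $w\ge cd^s$ by comparison with interior balls, we get $f_u\in C^\gamma(\overline\Omega)$ and $w\asymp d^s$.

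Fix $\xi\in\partial\Omega$, and let $k=f_u(\xi)$ and $h=u-kw$. Then $|h(y)|\le C|y-\xi|^{s+\gamma}$, and $s+\gamma>2s$. Let $\zeta_r$ be a mollifier of radius $r$, centered on the inner normal at distance $2r$ from $\xi$. Then
\[
\int h\,(-\Delta)^s\zeta_r\,dy=\int(u-k)\zeta_r\,dy\to-k\qquad\text{as }r\to0.
\]
Also $|(-\Delta)^s\zeta_r(y)|\le C|y-\xi|^{-N-2s}$ and $(-\Delta)^s\zeta_r(y)\to-J(y-\xi)$. By dominated convergence, $\mathcal Nh(\xi)=k$.

Let $x\notin\overline\Omega$ have $\xi$ as a nearest point of $\overline\Omega$, with $r=|x-\xi|\le1$. For $y\in\Omega$ we have $|x-y|\ge r$ and $|y-\xi|\le2|x-y|$. Hence $|\nabla\mathcal Nh(x)|\le Cr^{\gamma-s-1}$, and $\mathcal Nh$ is continuous on the segment $[\xi,x]$. Integrating along this segment gives $|\mathcal Nh(x)-k|\le Cr^{\gamma-s}$. Moreover $\mathcal Nw(x)\ge cr^{-s}$ and $|\nabla\mathcal Nw(x)|\le C\mathcal Nw(x)/r$. Since
\[
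f_u-k=\frac{\mathcal Nh-k}{1+\mathcal Nw}\qquad\text{in }\R^N\setminus\overline\Omega,
\]
we obtain $|f_u(x)-f_u(\xi)|\le Cr^\gamma$ and $|\nabla f_u(x)|\le Cr^{\gamma-1}$. Finally, $\nabla f_u$ is bounded where $\dist(x,\Omega)\ge1$. These estimates and $f_u\in C^\gamma(\overline\Omega)$ imply the claim.
\end{proof}

\section{Approximating the resolvent variation}\label{s:approx}

For a bounded continuous function $h$, let
\[
[h]^2=\sup_x\int(h(x)-h(y))^2J(x-y)\,dy .
\]
If $[h]<\infty$, then multiplication by $h$ preserves $H^s(\R^N)$, and
\begin{equation}\label{e:prod}
\E(h\phi)^{1/2}\le\|h\|_\infty\E(\phi)^{1/2}+[h]\,\|\phi\|_2 .
\end{equation}
We can then define the commutator
\begin{align}\label{e:comm}
\mathcal C_h(\phi,\psi)&=\E(\phi,h\psi)-\E(h\phi,\psi)\\
&=\frac12\iint(h(x)-h(y))\big(\phi(x)\psi(y)-\phi(y)\psi(x)\big)J(x-y)\,dx\,dy.\notag
\end{align}
The second factor in the integrand equals $\psi(x)(\phi(x)-\phi(y))-\phi(x)(\psi(x)-\psi(y))$, so
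\begin{equation}\label{e:comm1}
|\mathcal C_h(\phi,\psi)|\le[h]\big(\|\psi\|_2\,\E(\phi)^{1/2}+\|\phi\|_2\,\E(\psi)^{1/2}\big).
\end{equation}
By symmetry, $\mathcal C_h(\phi,\psi)$ is also the principal value of $\iint(h(x)-h(y))\phi(x)\psi(y)J(x-y)\,dx\,dy$. If $h$ has bounded derivatives up to order two, writing $\psi(y)=\psi(x)-(\psi(x)-\psi(y))$ gives
\begin{equation}\label{e:comm2}
|\mathcal C_h(\phi,\psi)|\le\|(-\Delta)^sh\|_\infty\|\phi\psi\|_1+2[h]\,\|\phi\|_2\,\E(\psi)^{1/2}.
\end{equation}

\begin{proposition}\label{p:approx}
Let $\lambda=1$, $\delta\le1$, and let $u\in E$ satisfy $\|u\|_2=1$ and $\|f_u\|_{C^\gamma(\R^N)}\le L$. Set
\[
\err(u)=\int u\,Ru\,dx-\int f_u^2\,d\sigma .
\]
\begin{enumerate}[\rm(i)]
\item If $0<\gamma<s$, then $|\err(u)|\le C\ell^\gamma\delta$.
\item If $s<\gamma<\min\{1,2s\}$ and $N>2s$, then $|\err(u)|\le C\ell^{2s}\delta$.
\end{enumerate}
Here $C$ depends only on $N$, $s$, $\gamma$ and $L$.
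\end{proposition}

\begin{proof}
Write $f=f_u$ and $u_D=G_Du$, and let
\[
z=R1=w-w_D,\qquad v=Ru=u-u_D .
\]
Both $z$ and $v/M$ satisfy the estimates \eqref{e:R}. Consider the measure
\[
\tau=w\,\mu_D^u-u_D\,\mu_\Omega-f\sigma .
\]
By Lemma \ref{l:measure}, $|\tau|\le2M|\sigma|$. By \eqref{e:green} and \eqref{e:RN}, $\err(u)=\int f\,d\tau$. Also by \eqref{e:RN}, $f\sigma=u\mu_D-w_D\mu_\Omega^u$. Since $u,w$ vanish q.e.\ outside $\Omega$ and $u_D,w_D$ vanish q.e.\ outside $D$, it follows that
\[
\tau=z\,(\mu_D^u-\mu_\Omega^u)-v\,(\mu_D-\mu_\Omega).
\]
Hence \eqref{e:eqR} gives, for every bounded continuous $h$ with $[h]<\infty$,
\begin{equation}\label{e:key}
\int h\,d\tau=\E(v,hz)-\E(z,hv)=-\mathcal C_h(z,v).
\end{equation}
From now on let $h$ be the mollification of $f$ at scale $\ell$. Then
\begin{equation}\label{e:moll}
\|h\|_{C^\gamma}\le L,\qquad\|f-h\|_\infty\le C\ell^\gamma,\qquad\|\nabla h\|_\infty\le C\ell^{\gamma-1},\qquad\|D^2h\|_\infty\le C\ell^{\gamma-2}.
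\end{equation}

(i) Splitting the integral at $|x-y|=\ell$, we get $[h]\le C\ell^{\gamma-s}$. By \eqref{e:key}, \eqref{e:comm1} and \eqref{e:R},
\[
|\err(u)|\le2M\delta\,\|f-h\|_\infty+|\mathcal C_h(z,v)|\le C\ell^\gamma\delta+C\ell^{\gamma-s}\ell^s\delta .
\]

(ii) Now $[f]+[h]\le C$, so \eqref{e:key} applies to $f$ itself. Let
\[
\varphi=v-fz=fw_D-u_D\in\Ds(D).
\]
By \eqref{e:eqR} and \eqref{e:RN}, $\E(v,\varphi)=-\int f\varphi\,d\mu_\Omega=\E(z,f\varphi)$. Therefore $\E(\varphi)=\mathcal C_f(z,\varphi)$, and
\begin{equation}\label{e:exact}
\err(u)=-\mathcal C_f(z,fz)-\E(\varphi).
\end{equation}
By \eqref{e:comm} and \eqref{e:R},
\[
|\mathcal C_f(z,fz)|=\frac12\Big|\iint(f(x)-f(y))^2z(x)z(y)J(x-y)\,dx\,dy\Big|\le[f]^2\|z\|_2^2\le C\ell^{2s}\delta .
\]
It remains to estimate $\E(\varphi)$. With $k=f-h$, we write
\begin{equation}\label{e:three}
\E(\varphi)=\E(z,k\varphi)-\E(kz,\varphi)+\mathcal C_h(z,\varphi).
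\end{equation}
For the first term we use the positivity of $\mu_\Omega$. Since $k\varphi$ and $|\varphi|$ belong to $\Ds(D)$, \eqref{e:eqR} gives
\[
|\E(z,k\varphi)|\le\|k\|_\infty\int|\varphi|\,d\mu_\Omega=-\|k\|_\infty\,\E(z,|\varphi|)\le C\ell^\gamma\delta^{1/2}\E(\varphi)^{1/2}.
\]
For the second term, \eqref{e:prod} and \eqref{e:R} give $\E(kz)^{1/2}\le C(\ell^\gamma+\ell^s)\delta^{1/2}$.

For the third term, \eqref{e:moll} and $\gamma<2s$ give $\|(-\Delta)^sh\|_\infty\le C\ell^{\gamma-2s}$. Let $p=\frac{2N}{N+2s}\in(1,2)$. Interpolating between $\|z\|_1\le\ell^{2s+N}$ and $\|z\|_2\le C\ell^{2s+N/2}$, we get $\|z\|_p\le C\ell^{2s+N/p}=C\ell^{2s}\delta^{1/2}$. By the H\"older and Sobolev inequalities, $\|z\varphi\|_1\le C\ell^{2s}\delta^{1/2}\E(\varphi)^{1/2}$. So \eqref{e:comm2} yields
\[
|\mathcal C_h(z,\varphi)|\le C(\ell^\gamma+\ell^s)\delta^{1/2}\E(\varphi)^{1/2}.
\]
Since $\ell^\gamma\le\ell^s$, \eqref{e:three} now gives $\E(\varphi)\le C\ell^{2s}\delta$, and \eqref{e:exact} concludes the proof.
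\end{proof}

\section{Expansions of the eigenbranches}\label{s:exp}

We pass from resolvents to eigenvalues by a standard Schur complement argument. It plays the role that the lemma on small eigenvalues has in \cite{Cou,FRS}.

\begin{proposition}\label{p:schur}
Let $\lambda=1$, and let $\alpha_1\le\dots\le\alpha_m$ be the eigenvalues of the quadratic form $\int u\,Ru\,dx$ on $E$. There exists $c\in(0,1)$ such that, if $\ell^{2s}\le c\,\gap$, then
\[
|\lambda_{n+i-1}(D)-1-\alpha_i|\le C\,\ell^{2s}\delta/\gap\qquad\text{for } i=1,\dots,m.
\]
\end{proposition}

\begin{proof}
Let $\Pi$ and $\Pi'$ be the orthogonal projections of $L^2(\R^N)$ onto $E$ and $E^\perp$. By \eqref{e:Linfty} and Lemma \ref{l:R}, if $c$ is small,
\[
|\alpha_i|\le C\delta,\qquad\|R\Pi\|^2\le C\ell^{2s}\delta,\qquad\|R\|\le\gap/4 .
\]
Let $t=1/\lambda_{n+i-1}(D)$. By the min-max principle, $|t-1|\le\gap/4$. So the operator $B=\Pi'(G_D-t)\Pi'$ on $E^\perp$ differs from $G_\Omega-1$ by at most $\gap/2$. Hence $\|B^{-1}\|\le2/\gap$, and $B$ has exactly $n-1$ positive eigenvalues. Completing the square shows that $G_D-t$ is congruent to $S\oplus B$, where
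\[
S=1-t-\Pi R\Pi-\Pi R\Pi'B^{-1}\Pi'R\Pi\qquad\text{on }E.
\]
The operator $G_D-t$ has at most $n+i-2$ positive eigenvalues and at least $n+i-1$ nonnegative ones. Congruence preserves these counts, so the $i$-th largest eigenvalue of $S$ is zero. It follows that
\[
|1-t-\alpha_i|\le2\|R\Pi\|^2/\gap\le C\ell^{2s}\delta/\gap .
\]
In particular $|1-t|\le C\delta$, so $1/t=1+(1-t)+O(\delta^2)$. Since $\delta\le\ell^{2s}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and of Theorem \ref{t:sharp}{\rm(i),(ii)}]
Dilating both sets by a factor $r$ multiplies the eigenvalues and the numbers $\beta_i(\sigma)$ by $r^{-2s}$, and multiplies $\delta$ by $r^{N+2s}$. It leaves $\e$ and $\gap$ unchanged. So we may assume $\lambda=1$ and $\e=\delta$. By the min-max principle,
\[
|\alpha_i-\beta_i(\sigma)|\le\sup\{|\err(u)|:u\in E,\ \|u\|_2=1\}.
\]
Fix $0<\gamma<\min\{\gamma_0,s\}$. Propositions \ref{p:holder}, \ref{p:approx}(i) and \ref{p:schur} give \eqref{e:main} with $\theta=\gamma/(N+2s)$.

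If $s<1/3$, then $N>2s$, and Proposition \ref{p:holder} applies with $\gamma_0=1-2s$ and some $\gamma\in(s,\min\{1-2s,2s\})$. Using part (ii) of Proposition \ref{p:approx} instead of part (i), we obtain $\theta=\theta_*$. If $\Omega$ is of class $C^2$ and $N>2s$, we argue in the same way with Lemma \ref{l:smooth}. The H\"older norms are then bounded on the unit sphere of $E$ because $E$ is finite dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:holes}]
Here constants may depend on $\Omega$, $\Omega_0$ and $\lambda$. Let $D=\Omega\setminus K$, $\kappa=\Capa_\Omega^s(K)$ and $z=w_\Omega-w_D$. Then $z\in\Ds(\Omega)$, $z=w_\Omega$ q.e.\ on $K$, and $\sigma=1_Kw_\Omega\,\mu_D$. By \eqref{e:eqR},
\[
\mu_D(K)=\E(z,v_K)=\int w_\Omega\,d\nu_K=\E(w_\Omega,v_K)=\|v_K\|_1 .
\]
The middle term is at most $C\kappa$, so $\delta+\|v_K\|_1\le C\kappa$. By \eqref{e:nash} and \eqref{e:R}, $\|z\|_2^2+\|v_K\|_2^2\le C\kappa^{1+\theta_*}$.

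Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega_0$. For $u\in E$ with $\|u\|_2=1$, let $h=\chi u^2/w_\Omega\in C_c^\infty(\Omega)$. By \eqref{e:eqR} and \eqref{e:comm1},
\[
\int f_u^2\,d\sigma-\int u^2\,d\nu_K=\int hv_K\,d\mu_D-\int hz\,d\nu_K=\mathcal C_h(z,v_K)=O(\kappa^{1+\theta_*/2}).
\]
The conclusion follows from the min-max principle and Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:seq}]
By Remark \ref{r:gamma}, $\delta_j\to0$. The measures $\sigma_{\Omega,D_j}/\delta_j$ have total variation $1$, and $f_uf_v\in C_0(\R^N)$. So the first claim follows from Theorem \ref{t:main}.

In case (i) the whole sequence of measures converges to the Dirac mass at $x_0$, and in case (ii) to its opposite. The form $f_u(x_0)f_v(x_0)$ has eigenvalues $0,\dots,0,b$, which gives the expansions.

Finally, $b$ is continuous in $x_0$. If it vanished on a nonempty open set, then $f_{u_1}$ would vanish on a ball disjoint from $\partial\Omega$. By \eqref{e:f}, both $u_1$ and $(-\Delta)^su_1$ would vanish on that ball. By \cite[Theorem 1.2]{GSU} this forces $u_1\equiv0$, a contradiction.
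\end{proof}

\section{Sharpness of the remainder}\label{s:sharp}

In this section constants may depend on $\Omega$ and $x_0$.

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(iii)}]
We may assume $\lambda_1(\Omega)=1$. Let $u\ge0$ be the normalized first eigenfunction, and keep the notation of the proof of Proposition \ref{p:approx}. Let $B=B_\rho(x_0)$ and $k=1+\mathcal Nw$. The functions $k$ and $f=\mathcal Nu/k$ are smooth and positive near $x_0$, and $\sigma=-1_B\,k\,w_D\,dx$. Since $B$ is at positive distance from $\Omega$,
\[
w_D=G_B(1+\mathcal Nw_D),\qquad u_D=G_B(\mathcal Nu_D)\qquad\text{in }B.
\]
By comparison with a large ball, $w_D$ is bounded uniformly in $\rho$. So $w_B\le w_D\le Cw_B$ in $B$. By scaling, $\int w_B\asymp\rho^{N+2s}$ and $\int w_B^2\asymp\rho^{N+4s}$. In particular $\delta\asymp\rho^{N+2s}$. The $L^1$ bound in \eqref{e:R} gives
\begin{equation}\label{e:inB}
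w_D=G_Bk+O(\delta)\,w_B,\qquad u_D=G_B(fk)+O(\delta)\,w_B\qquad\text{in }B.
\end{equation}
Consequently
\[
\err(u)=\int f\,d\tau=\int_Bfk\,(fw_D-u_D)\,dx=\int_B\big(f^2k\,G_Bk-fk\,G_B(fk)\big)\,dx+O(\delta^2).
\]
Since $G_B$ is self-adjoint, the last integral does not change if $f$ is replaced by $f-f(x_0)$. It is therefore $O(\rho^2\delta)$. So $\alpha=\int u\,Ru\,dx$ satisfies
\[
\alpha=\beta_1(\sigma)+O(\rho^2\delta+\delta^2),\qquad\alpha=O(\delta).
\]

Write $u_D=(1-\alpha)u+u^\perp$, with $u^\perp$ orthogonal to $u$ in $L^2$. By \eqref{e:inB}, $u^\perp=u_D\ge cw_B$ in $B$ for small $\rho$. Hence
\[
\frac1{\lambda_1(D)}\ge\frac{\|G_Du\|_2^2}{\int u\,G_Du\,dx}=1-\alpha+\frac{\|u^\perp\|_2^2}{1-\alpha}\ge1-\alpha+c\rho^{N+4s}.
\]
It follows that $\lambda_1(D)\le1+\beta_1(\sigma)-c\rho^{N+4s}+O(\rho^2\delta+\delta^2)$. The last term is $o(\rho^{N+4s})$, and $\rho^{N+4s}\asymp\delta^{1+\theta_*}$.
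\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(iv)}]
Let $\Sigma=B_1\cap\{x_1=0\}$, so that $\Omega=B_1\setminus\Sigma$. We shall rotate the slit, which leaves the spectrum unchanged.

Since $s>1/2$, the function $|x_1|^{2s-1}$ belongs to $H^s_{\rm loc}$. It is a multiple of the one-dimensional fundamental solution, so it is $s$-harmonic in $\{x_1\ne0\}$. Let $\chi\in C_c^\infty(\R^N)$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_2$. Then
\[
(-\Delta)^s\big(\chi|x_1|^{2s-1}\big)=\int(1-\chi(y))\,|y_1|^{2s-1}J(x-y)\,dy\ge c\qquad\text{in }\Omega .
\]
By comparison, $w_\Omega\le C|x_1|^{2s-1}$. In particular $w_\Omega\ne w_{B_1}$, so $\mu_\Omega(\Sigma)>0$. The subspace $\{x_1=x_2=0\}$ has zero capacity, because its codimension exceeds $2s$. Hence
\begin{equation}\label{e:charge}
0<\mu_\Omega(\Sigma\cap\{x_2\ne0\})=\mu_\Omega(\Sigma)<\infty .
\end{equation}

The ball $B_1$ has a normalized eigenfunction $u(x)=x_1\psi(|x|)$ with $\psi>0$ on $[0,1)$. Indeed, one takes for $\psi$ the radial profile of a first eigenfunction of the unit ball of $\R^{N+2}$, see \cite[Proposition 1.1]{DKK}. Since $u$ vanishes on $\Sigma$, it is also an eigenfunction of $\Omega$. Let $\lambda$ be its eigenvalue, indexed as in \eqref{e:lambda}. The function $f_u$ is continuous and odd in $x_1$, so it vanishes on $\Sigma$.

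Let $O_a$ be the rotation by a small angle $a>0$ in the $(x_1,x_2)$-plane, and let $D=O_a\Omega$. Then $\sigma^-$ is carried by $\Sigma$ and $\sigma^+$ by $O_a\Sigma$, and
\[
\delta=\int_\Sigma\big(w_\Omega\circ O_a+w_\Omega\circ O_{-a}\big)\,d\mu_\Omega\le Ca^{2s-1}.
\]
By \eqref{e:charge},
\[
\int|f_u|\,d\sigma^+=\int|u|\,d\mu_D=\sin a\int_\Sigma|x_2|\,\psi(|x|)\,d\mu_\Omega\ge ca .
\]
In particular $\delta>0$. Since $f_u=0$ $\sigma^-$-a.e., the Cauchy--Schwarz inequality gives
\[
\beta_m(\sigma)\ge\int f_u^2\,d\sigma^+\ge\frac{ca^2}\delta\ge c\,\delta^{\frac2{2s-1}-1}=c\,\delta^{1+\frac{4(1-s)}{2s-1}} .
\]
On the other hand, $\lambda_{n+m-1}(D)=\lambda$. Letting $a\to0$, we see that \eqref{e:main} fails for $i=m$ whenever $\theta>\frac{4(1-s)}{2s-1}$.
\end{proof}

\end{document}
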